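\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem*{bigtheo}{Theorem}
\newtheorem*{bigcoro}{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}\newcommand{\X}{\mathbb X}
\newcommand{\K}{\mathbb K}\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\trop}{trop}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Def}{Def}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\GSp}{GSp}

\title[Hecke orbits on Newton strata with two slopes]{$p$-adic nowhere density of Hecke orbits on Newton strata with two slopes}
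\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Siegel variety, Hecke orbits, $p$-divisible groups, Fargues--Fontaine curve}
\subjclass[2020]{11G18 (primary), 14G22, 14L05 (secondary)}

\begin{document}

\begin{abstract}
The Hecke orbit of a subvariety of positive codimension in a Shimura variety of Hodge type is conjectured to be nowhere dense for the $p$-adic topology. We prove this for Siegel varieties of any genus and $p$ odd, on the locus where the reduction has slopes $\lambda$ and $1-\lambda$ with $0<\lambda<1/2$. The subvariety is arbitrary. In particular, in genus at least $4$, the abelian varieties isogenous to a Jacobian are nowhere dense in this locus.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Hecke orbit of a point of a Shimura variety is dense for the complex topology. Over $\mathbb C_p$ one expects the opposite behavior, even for the orbit of a hypersurface. A folklore conjecture, stated by Fu (\cite{Fu1} conjecture 1.3), predicts that in a Shimura variety of Hodge type the Hecke orbit of a subvariety of positive codimension is nowhere dense in the set of $\mathbb C_p$-points. Such an orbit is a countable union of subvarieties, so it is meagre. The problem is to find one open set avoiding all of them.

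Let us look at the Siegel variety of genus $g$. For a point, or for a subvariety along which the N\'eron--Severi rank jumps, the statement follows on the locus of good reduction from the work of Maulik and Poonen (\cite{MP}). For a general subvariety, the difficulty comes from the isogenies of $p$-power degree. They push a small ball towards the boundary of the residue discs, at different speeds in different directions, so that no quasi-compact part of a residue disc controls the orbit. Fu has proved the analogue of the conjecture for varieties uniformized by products of Drinfeld spaces (\cite{Fu2}), where a quasi-compact part does suffice. Without quasi-compactness, an analytic curve can have a dense orbit (\cite{Fu3}).

We treat an infinite family of Newton strata which are neither basic nor Hodge--Newton decomposable. Let $p$ be odd, and let $\cA$ be the Siegel variety of genus $g$, with a level $N\geq3$ prime to $p$. Let $\cA^{\lambda}\subset\cA(\mathbb C_p)$ be the open set of points with good reduction whose special fiber has exactly the slopes $\lambda$ and $1-\lambda$.

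\begin{bigtheo}
Let $0<\lambda<1/2$, and let $Z\subset\cA_{\mathbb C_p}$ be a closed subvariety of positive codimension. Then the orbit of $Z$ under all the Hecke correspondences, including those at $p$, is nowhere dense in $\cA^\lambda$.
\end{bigtheo}

The value $\lambda=1/g$ gives the Newton stratum which is open and dense in the $p$-rank zero locus. By \cite{MP}, the points with N\'eron--Severi rank at least $2$ are nowhere dense in $\cA^\lambda$. At the other points, every isogeny respects the polarizations up to a scalar. Taking for $Z$ the closure of the Torelli locus, we get the following consequence.

\begin{bigcoro}
If $g\geq4$ and $0<\lambda<1/2$, an open dense subset of $\cA^\lambda$ consists of abelian varieties isogenous to no Jacobian.
\end{bigcoro}

The existence of abelian varieties over $\overline\Q$ isogenous to no Jacobian is due to Tsimerman (\cite{Ts}); see also Masser and Zannier (\cite{MZ}). We stress that we do not prove the full conjecture. Our argument uses that the centralizer $\mathrm{GL}_g$ of the slopes is a spherical subgroup of $\Sp_{2g}$, and this fails for most Newton polygons.

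Here is the idea of the proof. Let $F$ be an equation of $Z$. We evaluate $F$ at the Hecke translates of a Gauss point with irrational radii. It is enough to show that the valuations obtained are sums of boundedly many terms $p^na$, with $a$ in a finite set. Along a sequence of translates, the valuations of functions fall into finitely many orders of magnitude, and we show that each order contributes one such term. For this we use the action of the automorphisms of a $p$-divisible group on its deformation space, in the spirit of Chai's work on Hecke orbits in characteristic $p$ (\cite{Ch}). It produces coordinates which are almost invariant under a large Galois group, and an argument of Tate--Sen type (\cite{Ta}) controls their valuations.

The first section contains the facts we need on Gauss points. In the second one we describe the limits of their Hecke translates, using the degree of Fargues. The third section is devoted to the Tate--Sen argument, and the theorem is proved in the fourth one.

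\section{Generic points of a residue disc}

\subsection{The moduli spaces}

\subsubsection{Uniformization}
Put $C=\mathbb C_p$, $k=\overline{\F}_p$ and $d=g(g+1)/2$, and normalize the valuation by $v(p)=1$. We regard $\cA$ as a scheme over $W(k)$, with Hodge line bundle $\omega$. Write $\lambda=q/g$ and fix $x_0\in\cA^\lambda$. Let $\D$ be its residue disc over $C$, with coordinates $t_1,\dots,t_d$ vanishing at $x_0$.

Let $\cM$ be the Rapoport--Zink space of the special fiber of $x_0$, and $J$ the group of quasi-isogenies acting on it. We view $\D$ as a residue disc of $\cM$. Each $h\in\GSp_{2g}(\mathbb A_f^p)$ gives a uniformization map $\Theta_h$ from $\cM$ to $\cA$ (\cite{RZ} chapter 6). The Hecke translates of a point of $\D$ are the $\Theta_h(y)$, where $y\in\cM$ runs over its translates at $p$.

\subsubsection{Vector bundles and modules}
We use the following results of \cite{FF}, \cite{SW1} and \cite{SW2}. Let $\cC$ be a complete algebraically closed extension of $C$. Let $X$ be the Fargues--Fontaine curve of $\cC^\flat$, with its point $\infty$. The isocrystal $\mathsf D$ of $x_0$ defines a bundle $E=E_1\oplus E_2$, with a perfect alternating pairing with values in $\cO(1)$. The $E_i$ are Lagrangian and semistable, of slopes $\lambda$ and $1-\lambda$. We have $J=\Aut(E_1)\times\Q_p^\times$.

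Let $V=\Q_p^{2g}$, with its symplectic basis $(e_i,f_i)$. A $\cC$-point of $\cM$ with infinite level is a linear map $V\to H^0(X,E)$ under which the pairing becomes the standard one times a section $t_\infty\neq0$ of $\cO(1)$ vanishing at $\infty$. The map $V\otimes\cO\to E$ is an isomorphism away from $\infty$. At $\infty$, its kernel is the Hodge--Tate filtration $\mathsf F\subset V\otimes\cC$, and its image is the Hodge filtration. As there is no nonzero map $\cO(1)\to E$, we have $V\cap\mathsf F=0$.

The $p$-divisible groups over $O_\cC$ are classified by their Tate module with its Hodge--Tate filtration. In particular, a lattice $T\subset V$ gives a group $G_T$. They are also classified by finite free $\varphi$-modules over $A_{\inf}=W(O_{\cC^\flat})$, compatibly with base change to perfectoid rings (\cite{La}). We write $M_T$ for the covariant module of $G_T$, so that $T=M_T^{\varphi=1}$.

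For an interval $I$, let $B_I$ be the usual completion for the valuations
$$v_\rho\Big(\sum[a_j]p^j\Big)=\min_j(\rho\, v(a_j)+j),\qquad\rho\in I.$$
The Frobenius of $M_T$ has a simple pole at $\rho=1/p$, and $M_T$ is identified with $\mathsf D$ over $B_{[1,\infty]}$. On this last ring, $v_\rho$ is a nondecreasing function of $\rho$.

Over the ring of integers of a complete algebraically closed field, homomorphisms of $p$-divisible groups do not change under an extension of such fields, since this is true on generic fibers. We call this property \emph{invariance}.

\subsubsection{Degrees}
The degree of a finite flat group scheme $H$ over $O_\cC$ is the valuation of the Fitting ideal of $\omega_H$. By \cite{Fa}, it is additive, it satisfies $\deg H+\deg H^D=\mathrm{ht}\,H$, and $\deg H\leq\deg H'$ if there is a generic isomorphism $H\to H'$. We write $\vol(T)$ for the valuation of the determinant of the quasi-isogeny $G_{\Z_p^{2g}}\to G_T$ on Lie algebras. If $T\subset T'$, then $\vol(T')-\vol(T)$ is the degree of the kernel of $G_T\to G_{T'}$.

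For $\epsilon\in\{0,1\}$ and $n\in\mathbb N^g$, put $\beta_i=n_i+\dots+n_g$ and
$$T_n=\bigoplus_i\Z_p\,p^{-\beta_i}e_i\oplus\Z_p\,p^{\beta_i+\epsilon}f_i .$$
Up to scalars, the Hecke correspondences at $p$ are given by the $\Sp_{2g}(\Z_p)$-orbits of these lattices. We leave $\epsilon$ out of the notation. Let $\theta_i\in\mathbb N^g$ be the $i$-th basis vector, $W_i=\langle e_1,\dots,e_i\rangle$, and $P\subset\GSp_{2g}$ the Borel subgroup stabilizing the $W_i$. The group $P(\Z_p)$ stabilizes every $T_n$.

\subsection{Exponents and sparse sets}

For $r\in\R_{>0}^d$, let $\xi_r\in\D$ be the Gauss point with $v(t_i)=r_i$. We say that $r$ is \emph{generic} if $1,r_1,\dots,r_d$ are linearly independent over $\Q$. In that case, let $\cC$ be the completed algebraic closure of the residue field of $\xi_r$. Its residue field is $k$. Each element of its value group is $a(r)$ for a unique rational affine form $a\in\Q^{d+1}$, which we call its \emph{exponent}. For $f\in\cC^\times$, we write $e(f)$ for the exponent of $v(f)$.

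For a convex open set $\Omega\subset\R^d_{>0}$, let $\D_\Omega$ be the polyannulus where $(v(t_i))_i\in\Omega$. A concave function on $\Omega$ is \emph{tropical} if at each generic $r$ its value has an exponent, and this affine form bounds the function from above on $\Omega$. For example, if $f\neq0$ is analytic on $\D_\Omega$, then $\trop f:r\mapsto v(f(\xi_r))$ is tropical. If $\trop f$ is affine, one monomial of $f$ dominates, and $f$ has no zero.

\begin{defi}
A subset of $\Q^{d+1}$ is \emph{sparse} if there are a finite set $S\subset\Q^{d+1}$ and an integer $s$ such that each of its elements is a sum of at most $s$ terms $p^ma$, with $m\in\Z$ and $a\in S$.
\end{defi}

\begin{lemm}\label{baire}
Suppose that to each generic $r\in\Omega$ are attached a sparse set $\Sigma_r$ and an element $\nu_r$ of a fixed countable set. Then there are a nonempty convex open set $\Omega'\subset\Omega$ and a dense set $\Omega''\subset\Omega'$ of generic points, on which $\nu_r$ is constant, with the following property. A tropical function on $\Omega'$ whose exponent at each $r\in\Omega''$ lies in $\Sigma_r$ is affine.
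\end{lemm}

\begin{proof}
By Baire's theorem, $(S,s,\nu_r)$ is constant on a dense subset of some open set. Let $r_0$ be a generic point of this open set. We claim that on a small convex neighborhood $\Omega'$ of $r_0$, no nonzero sum of at most $2s$ terms $\pm p^ma$ with $a\in S$ has a zero.

If not, take a sequence of such sums with zeros tending to $r_0$. On a subsequence, the forms $\pm a$ are fixed, and the differences of the integers $m$ are constant or tend to $\pm\infty$. Group the terms with constant differences, discard the groups with sum zero, and divide by the largest remaining power of $p$. The sums converge to a nonzero rational form vanishing at $r_0$, which is absurd.

Let now $a,a'$ be the exponents of our function at $r,r'\in\Omega''$. We have $(a-a')(r)\leq0\leq(a-a')(r')$. Thus $a-a'$ has a zero in $\Omega'$, and $a=a'$.
\end{proof}

We fix a nonprincipal ultrafilter on $\mathbb N$. All statements about sequences (equalities, bounds, limits) are understood along it, and we usually omit the index. The sparse sequences form a $\Q$-vector space. A set is sparse as soon as all its sequences are, because there are countably many pairs $(S,s)$.

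\subsection{Monodromy}

Fix a generic $r$, and a $\cC$-point $x$ with infinite level above $\xi_r$.

\begin{prop}\label{mono}
There is an open normal subgroup $K'\subset\Sp_{2g}(\Z_p)$ such that all the points of $xK'$ are conjugate under $\Aut(\cC/C)$. There is a compact open subgroup $J'\subset J$ which fixes, for every $n$, the point of the Berkovich space of $\cM_C$ defined by $G_{T_n}$.
\end{prop}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of the Zariski closure of the Galois image at $\xi_r$. The geometric Sen operators of the Tate module span the nilpotent radical $\mathfrak n$ of the stabilizer of $\mathsf F$ in $\mathfrak{sp}_{2g}$ (\cite{RC}); this is a form of the Kodaira--Spencer isomorphism. The monomials $t^\alpha$, $\alpha\in\Z[1/p]^d$, are orthogonal at $\xi_r$. So Sen's construction for the toric tower applies to the residue field of $\xi_r$, and gives the same operators. They preserve all Galois stable subspaces of the tensor constructions, hence $\mathfrak n\subset\mathfrak g\otimes\cC$.

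A subspace stable under $\mathfrak n$ contains $\mathsf F$ or is contained in it. Since $V\cap\mathsf F=0$, the $\mathfrak g$-module $V$ is simple. Then $V\otimes\cC$ is semisimple under the ideal generated by $\mathfrak n$, and it is simple by the same remark. This ideal is generated by nilpotent elements of rank one, so it is $\mathfrak{sp}_{2g}$ (\cite{De} lemme 5.11). A Zariski dense compact subgroup of $\Sp_{2g}(\Q_p)$ is open, which gives $K'$.

An element of $J$ close to $1$ fixes $\xi_r$. By continuity, it sends $x$ to a conjugate of $xk$ with $k\in\GSp_{2g}(\Z_p)$ close to $1$. Such a $k$ lies in $K'P(\Z_p)$.
\end{proof}

Thus, up to conjugation and scalars, the translates of $\xi_r$ at $p$ are the $G_{T_n}$ for finitely many choices of $x$.

\subsection{Subquotients}

Let $\cC'\subset\cC$ be a complete algebraically closed subfield containing $C$. An object has \emph{rank at most $s$ over $\cC'$} if it is defined over such a field $\cC''\supset\cC'$ with $\dim_\Q v(\cC''^\times)/v(\cC'^\times)\leq s$. An element of $\cC$ or $\cC^\flat$ has rank at most $1$. If a bundle has nonnegative slopes and degree $s$, its $H^0$ is an extension of $\cC^s$ by a finite dimensional $\Q_p$-vector space. Its sections therefore have rank at most $s$. The point $x$ has rank $d$ over $C$.

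\begin{prop}\label{type}
Let $W=W_i$. Then $W\otimes\cO$ is a subbundle of $E$. The bundle $E_W=(W\otimes\cO)^\perp/(W\otimes\cO)$ is semistable if $i\geq g-2q$. If $i<g-2q$, we can change the Lagrangian complement $E_1$ of $E_2$ so that $W\otimes\cO\subset E_1$, and the quotient is semistable of slope $q/(g-i)<1/2$.
\end{prop}

\begin{proof}
We treat $i=1$, over any base field $\cC'$ over which the point has rank $d$, and we allow $E$ to be semistable. The section $e_1$ does not vanish, because the slopes are less than $1$. It has rank at most $\deg E=g$. The image of $W^\perp/W$ in $H^0(E_W)$ is determined by a Lagrangian subspace of the fiber at $\infty$, so it has rank at most $d-g$ over a field of definition of $e_1$. These data determine $W^\perp$, and then $f_1$ up to $\Q_pe_1$ by the pairing. So both bounds are equalities, and we can continue by induction with $E_W$. A change of Lagrangian complement in $E_W$ lifts to $E$.

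Suppose that $E$ is semistable and $E_W$ is not. The preimage $E'\subset E$ of the maximal destabilizing subbundle has rank $a\leq2g-2$ and degree $b>(a-1)/2$. Then $E'$ is semistable of slope $1/2$, so it is defined over $\cC'$. Thus $e_1$ has rank at most $b<g$, a contradiction.

Suppose now that $q<g/2$, and write $e_1=(s_1,s_2)$. Then $s_1$ has rank $q$. If $E_1/\cO s_1$ is not semistable, the same construction gives $E'\subset E_1$ containing $s_1$, with slopes in $[0,q/g]$ and with $b/(a-1)>q/(g-1)$. The map $E'\to E_1$ has rank at most $qa-gb$, so $s_1$ has rank at most $qa-gb+b<q$. This is again a contradiction. Finally, evaluation at $s_1$ is a surjection $\mathrm{Sym}^2(E_1^\vee)(1)\to E_2$. Its kernel is semistable of slope $1-2q/(g-1)\geq0$, and has no $H^1$. Thus $s_2=u(s_1)$ for a symmetric $u:E_1\to E_2$, and we replace $E_1$ by the graph of $u$.
\end{proof}

\section{Limits of Hecke translates}

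\subsection{Degrees along a Hecke operator}

Let $W=W_i$ and let $T$ be a lattice. Let $H(T)\subset G_T[p]$ be the closure of the $p$-torsion coming from $W$. Let $\delta(T)$ be the valuation of a generator of $\wedge^i(W\cap T)$ in $\wedge^iM_T/p$. The module of $H(T)$ is the saturation of $W\cap T$ in $M_T/p$. Taking the determinant of its Frobenius, we see that $\delta(T)$ is a fixed positive rational multiple of $\deg H(T)$. It is positive, because $G_T$ is connected. Moreover $\delta(T')\leq\delta(T)$ if a homomorphism $G_{T'}\to G_T$ maps $W\cap T'$ onto $W\cap T$.

By proposition \ref{type}, $W$ is transverse to $\mathsf F$. So the filtration $W\subset W^\perp$ cuts out three $p$-divisible groups: an \'etale one, a group $G^\natural$ with module $M^\natural$ and bundle $E_W$, and a multiplicative one.

Let $M'\to M\to M''$ be a sequence which is short exact on Tate modules and on Hodge--Tate filtrations. Then $\det M=\det M'\otimes\det M''$, since a module of rank one is determined by its weight and its Tate module. In particular, the maximal minors of the two maps generate the same ideal. We choose a minor $f$ of $(W\cap T)\otimes A_{\inf}\to M_T$ with $v(f\bmod p)=\delta(T)$.

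We write $M^{(\tau)}=(\varphi^\tau)^*M$. The first point below follows a degree along a Hecke operator, as is done for analytic continuation in \cite{Bi}.

\begin{lemm}\label{deg}
\begin{enumerate}
\item For fixed $n$, $\delta(T_{n+l\theta_i})$ tends to $0$ as $l\to\infty$. If $\delta(T_n)<1$, it is at most $c\,\delta(T_n)/l$, where $c$ only depends on $g$ and $p$.
\item Suppose that $p^\tau\delta\leq p^{-3}$ for $T$ and for its dual lattice. Then over $B_{[0,p^2]}$ the module $M_T^{(\tau)}$ is filtered, with graded pieces the modules of the three groups above, twisted by $\varphi^\tau$. There is a linear splitting whose matrix and inverse matrix are bounded independently of $T$ and $\tau$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $T=T_n$, and let $H_l\subset G_T$ be the closure of the $p^l$-torsion coming from $W$. The map $G_T\to G_{T/W\cap T}$ kills $H_l$, and is generically an isomorphism on Lie algebras. So $\deg H_l$ is bounded. The cokernel on Lie algebras is killed by the image of $f$ in $O_\cC$, so the bound is $g\delta(T)$ if $\delta(T)<1$. Multiplication by $p$ shows that $\deg(H_{l+1}/H_l)$ decreases with $l$. It remains to note that $H_{l+1}/H_l=H(T'')$ for $T''=T+p^{-l}(W\cap T)$, and that $\delta(T_{n+l\theta_i})\leq\delta(T'')$.

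(2) The element $\varphi^\tau(f)$ is a unit of $B_{[0,p^2]}$ with bounded inverse, and so is its analogue for the dual group. Cramer's rule gives a bounded retraction onto the first piece and a bounded section of the last one. The resulting changes of bases have unit determinant by the formula above, so their inverses are bounded.
\end{proof}

\subsection{Framed modules}

Let $I=[1,p^2]$. Through the Frobenius, a basis of $M^{(\tau)}$ gives a basis of $M\otimes B_I$, which we call a \emph{frame}. Two sequences of frames are \emph{equivalent} if the transition matrices and their inverses are bounded. Suppose that the bundle is identified with that of an isocrystal, in which we fix a basis where a power of the Frobenius matrix is a power of $p$ on each isoclinic part. Let $z$ be a sequence of automorphisms acting by a power of $p$ on each isoclinic part. A sequence of modules $N$ is \emph{framed by $z$} if its frames are equivalent to the image of the fixed basis under $z$. The transition matrices $\iota$ commute with Frobenius. So $\iota$ and $\iota^{-1}$ extend to $B_{[1,\infty]}$, and are bounded there.

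Let $K^+$ be the ring of sequences in $O_{\cC^\flat}$, modulo those tending to $0$. Its fraction field $K$ is complete and algebraically closed, and $\mathfrak m_K\subset K^+\subset O_K$. A sequence of modules has a \emph{limit} over $W(K^+)$, obtained on Witt coordinates. A bounded sequence in $B_I$ has a limit on any interval in the interior of $I$, where the tails of the series are uniformly small. In the same way, $\iota$ has a limit on $[2,\infty]$, with coefficients in $K^+$.

We say that a framed sequence \emph{converges} if its limit over $W(O_K)$, with its framing, is defined over $\cC^\flat$. The isomorphism with a module coming from $\cC^\flat$ is then defined over $W(K^+)$. Indeed it is the quotient of the two framings, so its reduction modulo $\mathfrak m_K$ has coordinates in $K^+/\mathfrak m_K$. Therefore, in suitable bases, the Frobenius matrices and the matrices $\iota$ converge in the usual sense. In particular the lattice defined by the special fiber is constant.

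\begin{lemm}\label{later}
If $N$ converges and $l\to\infty$, then $N^{(l)}$ is framed by some $z'$, and its limit is a lattice defined over $k$.
\end{lemm}

\begin{proof}
The transition matrix of $N^{(l)}$ is the product of $\varphi^l(\iota)$ by the $l$-th iterate of the Frobenius matrix of the isocrystal. Up to finitely many possibilities, this iterate is a power of $p$ on each isoclinic part. The matrix $\varphi^l(\iota)$ is bounded, and approaches the $l$-th twist of the reduction of $\iota$. A lattice over $W(k)$ has only finitely many Frobenius twists.
\end{proof}

\begin{prop}\label{conv}
Let $n$ be a sequence in $\mathbb N^g$. There are a sequence $\tau$ and a choice of the complement $E_1$ such that $M_{T_n}^{(\tau)}$ is framed by some $z$ and converges. If $n$ is not constant, let $i$ be the first index with $n_i\to\infty$, and $W=W_i$. We can then ensure that
\begin{itemize}
\item $p^{-4}<p^\tau\delta(T_n)\leq p^{-3}$;
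\item $z$ is a scalar if $E_W$ is semistable, and $W\otimes\cO\subset E_1$ otherwise;
\item the convergence also holds for the lattices $T_n\cap T_{n+\theta_i}$.
\end{itemize}
\end{prop}

\begin{proof}
We argue by induction on the number of unbounded coordinates. If there is none, we take $\tau=0$ and $z=1$. Otherwise, let $n'$ be obtained by replacing $n_i$ by $0$, and let $\tau',z'$ be given by the induction. We define $\tau$ by the first condition. Let $i'$ be the first unbounded index of $n'$, if there is one. The number $\delta(T_{n'})$ for $W_i$ is at most the one for $W_{i'}$. So lemma \ref{deg} (1) gives $\tau-\tau'\to\infty$.

\emph{The middle part.} If $z'$ is not a scalar, then $W\otimes\cO\subset E_1$ and $E_W$ is not semistable. If $z'$ is a scalar, we are free to change $E_1$, and we choose it as in proposition \ref{type}. In both cases $z'$ preserves the filtration defined by $W$. The group $G^\natural$ is the same for $n$ and $n'$. Either it is constant, or lemma \ref{deg} (2) applies to $T_{n'}$ and $\tau'$. Hence $(M^\natural)^{(\tau')}$ is framed by $z'$ and converges. Here we use that a framed module is determined by its restriction to $B_{[0,p^2]}$ (\cite{SW2} theorem 14.2.1). By lemma \ref{later}, $(M^\natural)^{(\tau)}$ is framed, and its limit is defined over $k$.

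\emph{Comparison of frames.} Choose a fixed frame of $E$ adapted to the filtration, which induces the fixed bases on the graded pieces $W\otimes\cO$, $E_W$ and $W^\vee\otimes\cO(1)$. If $E_W$ is not semistable, we take it compatible with $E_1\oplus E_2$. Its Frobenius matrix is triangular, with blocks $c_{01},c_{12},c_{02}$ above the diagonal, and $c_{02}=0$ in the non-semistable case.

By lemma \ref{deg} (2), the frame of $M_{T_n}^{(\tau)}$ is equivalent to one obtained as follows. We rescale the isoclinic parts of the graded pieces by powers of $p$, then apply a block unipotent matrix $u$. Because of the pairing, the rescaling replaces the three blocks by $p^ac_{01}$, $p^ac_{12}$ and $p^{2a}c_{02}$, up to bounded factors, for some sequence of integers $a$. After applying $u$, the Frobenius matrix is bounded.

Each block lies in a bundle with negative slopes. For such a bundle, the operator $\partial=\varphi-1$ from sections on $[1,p^2]$ to sections on $[1,p]$ is bounded below. Otherwise, vectors of norm about $1$ with $\partial$ tending to $0$ would have as limit a nonzero global section over $K$. In particular $\partial$ has closed image.

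The sequence $p^ac_{01}+\partial u_{01}$ is bounded. If the class of $c_{01}$ is nonzero, $a$ is thus bounded below. If this class is zero, so is that of $c_{12}$ by duality, and we can take $c_{01}=c_{12}=0$. Then $u_{01}$ and $u_{12}$ are bounded, and so is $p^{2a}c_{02}+\partial u_{02}$. The class of $c_{02}$ is nonzero since $\cO$ is not a summand of $E$, so again $a$ is bounded below. It follows that $u_{01}$, $u_{12}$, and then $u_{02}$ are bounded.

Suppose that $a\to\infty$. The bundle of the limit is then $W\otimes\cO\oplus E_W\oplus W^\vee\otimes\cO(1)$. So the special fiber of the limit group over $O_K$ has \'etale rank $i$. Its generic fiber also has \'etale rank $i$, by the description of the middle part. Hence $(W\cap T_n)/p$ injects in the special fiber, which contradicts $p^\tau\delta(T_n)>p^{-4}$. Thus $a$ is bounded, and the sequence is framed by a $z$ of the required form.

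\emph{The limit.} Let $N$ be the limit over $W(O_K)$. Over the bounded extended Robba ring, it is an iterated extension of three isocrystals defined over $k$, whose bundles have increasing slopes. Such extensions are equivalent to those over the extended Robba ring (compare \cite{Ke}). Indeed the quotient of the two rings is $B^+/A_{\inf}[1/p]$. On the three blocks, $\varphi$ is topologically nilpotent over $B^+$ and over $A_{\inf}[1/p]$, so $\varphi-1$ is bijective there. Our extension thus comes from the filtered bundle $E$, and is defined over $\cC^\flat$.

The Dieudonn\'e module $N\otimes W(K)$ is the direct sum of its \'etale, local-local and multiplicative parts. These are the three graded lattices, so it is also defined over $\cC^\flat$. Together with the framing, these data determine $N$, and the sequence converges.

The lattice $T_n\cap T_{n+\theta_i}$ lies between $pT_n$ and $T_n$, so its frames are equivalent to those of $T_n$. It has the same $G^\natural$, and satisfies the hypothesis of lemma \ref{deg} (2). The last step therefore applies to it.
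\end{proof}

\begin{coro}\label{limits}
Let $n$ be a sequence in $\mathbb N^g$.
\begin{enumerate}
\item If $i$ is the first index with $n_i\to\infty$, the exponents of $\vol(T_{n+\theta_i})-\vol(T_n)$ form a sparse sequence.
\item There is a sequence $z$ in the center of $J$ such that the points $z^{-1}G_{T_n}$ lie in a fixed residue disc of $\cM$.
\item For every sequence $m\geq0$, the limit of $M_{T_n}^{(m)}$ over $W(O_K)$ is defined over $\cC^\flat$.
\end{enumerate}
\end{coro}

\begin{proof}
(1) By duality, the difference is $\deg H(T_n)+\deg H(T_n\cap T_{n+\theta_i})-i$. By convergence, $p^\tau\delta$ is constant for both lattices.

(2) The special fiber of $M_{T_n}^{(\tau)}$ is $z$ times a fixed lattice. We untwist by Frobenius as in lemma \ref{later}.

(3) If $m-\tau$ is bounded below, we use the proposition and lemma \ref{later}. Otherwise $p^m\delta(T_n)\to0$. The limit group is then the product of an \'etale group, a multiplicative group and the limit of $G^\natural$. This last limit is defined over $\cC^\flat$ if $m-\tau'$ is bounded below, by the proof above. If not, the same product decomposition holds for $n'$, and we conclude by induction.
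\end{proof}

For finiteness results of the type (2) over $p$-adic fields, see \cite{KLSS}.

\subsection{Norms of modular forms}

We now let $r$ vary. Let $b_n$ be the degree of the Hecke correspondence of type $n$. Let $S_n(r)$ be the average of $\vol$ over the $b_n$ translates $y$ of $\xi_r$. If $\Phi$ is a modular form of weight $\kappa$ over $O_C$, the product $N_n\Phi$ of its pullbacks by the quasi-isogenies is a form of weight $\kappa b_n$ over $C$. With a trivialization of $\omega$ on $\D$, we have
\begin{equation}\label{norm}
\trop(\Theta_h^*N_n\Phi)(r)=\kappa b_nS_n(r)+\sum_yv(\Phi(\Theta_hy)).
\end{equation}
Since $\omega$ is ample, for each generic $r$ there is a $\Phi$ which is a unit at all the points $\Theta_hy$. So $S_n$ is an infimum of tropical functions, attained at each generic point, and it is tropical.

\begin{prop}\label{disc}
Every nonempty open set of $\R^d_{>0}$ contains a nonempty convex open set $\Omega_0$ on which all the $S_n$ are affine. Every connected component of a Hecke correspondence at $p$ above $\D_{\Omega_0}$ is mapped into a single residue disc of $\cM$.
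\end{prop}

\begin{proof}
Let $r$ be generic. By corollary \ref{limits} (1), we can choose successively integers $\nu_1,\dots,\nu_g\geq1$, and a sparse set $\Sigma_r$, with the following property. If $i$ is the first index with $n_i\geq\nu_i$, the exponent of $S_n(r)-S_{n-\theta_i}(r)$ lies in $\Sigma_r$. We add to $\Sigma_r$ the exponents of $S_n(r)$ for the finitely many $n$ with no such index. Lemma \ref{baire} gives an open set $\Omega_0$, and the $S_n$ are affine on it by induction on $\sum n_i$.

Fix a generic $r\in\Omega_0$ and $h=1$, and let $Y\subset\cA(k)$ be the set of reductions of the translates of $\xi_r$ of type $n$. If $\Phi$ does not vanish on $Y$, then $\trop N_n\Phi-\kappa b_nS_n$ is concave, nonnegative, and zero at $r$. It is thus zero, and $N_n\Phi$ does not vanish on $\D_{\Omega_0}$. If a translate of a $C$-point of $\D_{\Omega_0}$ had its reduction outside $Y$, we could choose such a $\Phi$ vanishing at this translate. So all the reductions lie in $Y$. We conclude because the fibers of $\Theta_1$ are discrete.
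\end{proof}

From now on, $F$ is a modular form of weight $\kappa$ over $O_C$ which vanishes on $Z$, and is nonzero on each component of the special fiber.

\begin{prop}\label{bound}
Let $r$ be generic. The numbers $v(F(\Theta_hy))$ are bounded independently of $h$ and of the translate $y$ of $\xi_r$.
\end{prop}

\begin{proof}
Let $v_0$ be the Gauss valuation of the component containing $\Theta_h(\D)$, and $S_n^0$ the average of $\vol$ at the corresponding ordinary point. Its translates reduce to generic points, so $v_0(N_nF)=\kappa b_nS_n^0$. For any integral $\Phi$ of weight $\kappa'$, we have $v_0(N_n\Phi)\geq\kappa'b_nS_n^0$. Taking for $\Phi$ a unit at the $\Theta_hy$ in (\ref{norm}), we get $S_n(r)\geq S_n^0$.

A nonzero form over $k$ vanishes at a point to an order at most a constant times its weight, since $\omega$ is ample on the minimal compactification. Hence $\trop(\Theta_h^*N_nF)(r)\leq v_0(N_nF)+cb_n$, with $c$ independent of $h$ and $n$. By (\ref{norm}), the average of the nonnegative numbers $v(F(\Theta_hy))$ is at most $c$. By proposition \ref{mono}, each value is taken by a proportion at least $1/[\Sp_{2g}(\Z_p):K']$ of the translates.
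\end{proof}

\section{A Tate--Sen argument}

\subsection{Coordinates}

We keep a generic $r$ and the point $x$, and we come back to the decomposition $E=E_1\oplus E_2$ given by the isocrystal. Write $e_a=(e_a',e_a'')$. As $W_g$ is isotropic, $Q=(\langle e_a',e_b''\rangle)$ is a symmetric matrix of sections of $\cO(1)$. Let $Q_i$ be its upper left block of size $i$, and $\Delta_i=\det Q_i\in H^0(\cO(i))$. The zeros of the $\Delta_i$ are an analogue of the Gelfand--Tsetlin coordinates.

\begin{prop}\label{gt}
Each $\Delta_i$ has $i$ distinct zeros, and $x$ is defined over any complete algebraically closed field containing $C$ over which these $d$ zeros are defined. The points having the same $\Delta_i$ as $x$, up to $\Q_p^\times$, form finitely many orbits under $J\times P(\Q_p)$.
\end{prop}

\begin{proof}
We first show that $\Delta_g\neq0$, and that $Q$ has corank at most $1$ everywhere. Let $W_g$ vary in an affine chart $\mathbb A^d$ of the Lagrangian Grassmannian. Let $\mathcal Z\subset\mathbb A^d\times X$ be the closed set where $Q$ has corank at least $2$, together with the locus $\det Q=0$ in the fiber at $\infty$. Away from $\infty$, the kernel of $Q$ is $(W_g\cap E_1)\oplus(W_g\cap E_2)$, so $\mathcal Z$ has codimension at least $2$ in each fiber. It does not contain the fiber at $\infty$. Indeed the period map is \'etale, so the Hodge filtration at $\xi_r$ is transverse to $E_1$ and $E_2$.

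Thus $\mathcal Z$ has codimension at least $2$. We give the $d$ coordinates small values in $\Q_p$, one after the other, so that no hyperplane contains a component of what remains of $\mathcal Z$. As $X$ is Noetherian of dimension one, the resulting section avoids $\mathcal Z$. So the claim holds for a point of $xK'$, and for $x$ by proposition \ref{mono}.

The map $Q$ factors as $\cO^g\to E_1\to\cO(1)^g$, and its cokernel is locally cyclic. So $Q$ leaves finitely many choices for the subsheaf $E_1\subset\cO(1)^g$. Each choice determines $(e_a)$ up to $J$, and then $(f_a)$ up to $P(\Q_p)$. In particular $x$ is defined over any field of definition of $Q$, and $Q$ has rank $d$. Hence $Q_i$ has rank $i(i+1)/2$ for all $i$.

Suppose that $\Delta_{i-1}$ has simple zeros. Let $(y,s)$ be the last column of $Q_i$, so that
$$\Delta_i=s\Delta_{i-1}-{}^ty\,\mathrm{adj}(Q_{i-1})\,y.$$
At a zero of $\Delta_{i-1}$, the value of $\Delta_i$ determines the image of $y$ in the cokernel of $Q_{i-1}$ up to sign. So $\Delta_i$ leaves finitely many choices for $y$ modulo $Q_{i-1}\Q_p^{i-1}$, that is, modulo the unipotent radical of $P$. It then determines $s$. Therefore $\Delta_i$ has rank $i$ over the field generated by the previous zeros, and it must have $i$ distinct zeros. The proposition follows by induction, as the diagonal torus multiplies the $\Delta_i$ by arbitrary squares.
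\end{proof}

\subsection{Almost invariant elements}

Write $t_\infty=\log[\varepsilon_0]$, and let $\log[\varepsilon_1],\dots,\log[\varepsilon_d]$ be the linear factors of the $\Delta_i$. Let $L\subset\cC^\flat$ be the closure of $k(\varepsilon_0,\dots,\varepsilon_d)$. By proposition \ref{gt}, its completed algebraic closure is $\cC^\flat$. The valuation of $k(\varepsilon_0,\dots,\varepsilon_d)$ has rational rank $d+1$, equal to the transcendence degree. So $v(L^\times)$ is finitely generated. By the stability theorem (\cite{Ku}), $L$ is the field of convergent Laurent series in $d+1$ elements whose valuations form a basis of this group.

The $\varepsilon_i$ are a $p$-basis of $L$. By the inverse function theorem, every small substitution $\varepsilon_i\mapsto\varepsilon_i+\eta_i$ defines an isometric automorphism
\begin{equation}\label{taylor}
a\mapsto a+\sum\eta_i\,\partial a/\partial\varepsilon_i+O(|\eta|^2|a|).
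\end{equation}
Fix a large integer $l_0$. Let $\Gamma_1$ be the profinite group of isometric $k$-automorphisms of $\cC^\flat$ which raise each $\varepsilon_i$ to a power in $1+p^{l_0}\Z_p$. It fixes $\infty$, so it acts on $\cC$.

\begin{prop}\label{sen}
There is an integer $N_0$ with the following property. Let $f\in\cC^{\flat\times}$ and $m\geq0$. If $v(\gamma f/f-1)\geq p^{-m}$ for all $\gamma$ in a subgroup of index $s$ of $\Gamma_1$, then $e(f)\in(N_0sp^m)^{-1}\Z^{d+1}$.
\end{prop}

\begin{proof}
Taking a product of $s$ conjugates, we may assume that $s=1$. By the theorem of Ax in characteristic $p$ (\cite{Ax}), we may then assume that $f$ lies in the perfect closure of $L$, with $p^{-m}$ replaced by $p^{-m}/2$.

Let $\gamma_i$ raise $\varepsilon_i$ to the power $1+p^{l_0}$ and fix the other $\varepsilon_j$. By (\ref{taylor}), the main term of $\gamma_i-1$ is $(\varepsilon_i-1)^{p^{l_0}}\varepsilon_i\partial/\partial\varepsilon_i$. The operators $\varepsilon_i\partial/\partial\varepsilon_i$ have no common kernel on the finite dimensional $L^p$-vector space $L/L^p$. As $l_0$ is large, there is a constant $c$ with
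$$\max_i\mathrm{dist}((\gamma_i-1)a,L^p)\geq |p|^c\,\mathrm{dist}(a,L^p)\qquad(a\in L).$$
Hence an element of $L^{1/p^l}$ which is invariant up to valuation $b$ can be replaced by an element of $L^{1/p^{l-1}}$, with an error of valuation at least $b-c/p^l$. We repeat this down to the level $m+m_0$, where $m_0$ is chosen with $\sum_{l>m_0}c/p^l<1/2$. The valuation of $f$ is unchanged, so it lies in $p^{-m-m_0}v(L^\times)$.
\end{proof}

\begin{defi}
Let $\Gamma$ be the profinite group of triples $(\gamma,j,b)\in\Gamma_1\times J'\times P(\Z_p)$ which fix $x$.
\end{defi}

The image of $\Gamma$ in $\Gamma_1$ is closed, and has countable index by proposition \ref{gt}. It is therefore open. An element of $\Gamma$ acts on all the points $G_{T_n}\in\cM(O_\cC)$ through the same element of $J'$.

\section{The nowhere density theorem}

Let $\Omega_0$ be as in proposition \ref{disc}, and let $r\in\Omega_0$ be generic. The main step is the following statement.

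\begin{theo}\label{sparse}
The exponents of the numbers $v(F(\Theta_hy))$, for all $h$ and all translates $y$ of $\xi_r$, form a sparse set.
\end{theo}

It is enough to consider one point $x$, and sequences $h$ and $n$. By corollary \ref{limits} (2), the points $y=z^{-1}G_{T_n}$ lie in the deformation space $\Def(\X)$ of a fixed polarized group $\X$ over $k$. We denote its coordinates by $u=(u_1,\dots,u_d)$. The group $J'$ acts on it, and fixes the Berkovich points $y$.

\subsection{Scales}

A \emph{scale} is a sequence $w=p^{-m}$, with $m=0$ or $m\to\infty$. Let $K_w$ be the field of sequences in $\cC$ with $v/w$ bounded below, modulo those with $v/w\to\infty$. It is complete and algebraically closed, of characteristic $p$ if $w\neq1$. Let $O_w$ be its ring of integers and $\kappa_w$ its residue field. The sequence of exponents $e(f)$ is well defined for $f$ in $K_w^\times$, in $K_w^{\flat\times}$ or in $\kappa_w^\times$. If $f$ is algebraic over a subfield, $e(f)$ is a rational multiple of an exponent from this subfield. Passing to the closure of a subfield adds no exponent.

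Let $k^*$ be the ultrapower of $k$, so that $O_w$ is a $W(k^*)$-algebra. Let $\cC_w\subset K_w$ be $\cC$ if $w=1$, and the image of $\cC^\flat$ under $a\mapsto(a^{1/p^m})^\sharp$ otherwise. The groups $G_{T_n}$ define a $p$-divisible group $G$ over $O_w$. Corollary \ref{limits} (3) says that $G$ comes from a group $G_0$ over $O_{\cC_w}$.

By proposition \ref{mono}, $x$ is isolated above $\xi_r$ in the space with infinite level and fixed $t_\infty$. Let $\mathcal N$ be a neighborhood of $x$ which is a connected component of the preimage of a small polyannulus in $\D_{\Omega_0}$, and contains no other point above $\xi_r$. Consider the sequences $f(x)$, where $f$ is a sequence of functions of finite level on $\mathcal N$, bounded by $1$. Let $\K\subset K_w$ be the completed algebraic closure of the field they generate.

\begin{lemm}\label{harnack}
The field $\K$ contains $W(k^*)$, $\cC_w$, and the values at $y$ of all sequences of power series in $W(k)[[u]]$. For $f\in\K^\times$, the sequence $e(f)/w$ is bounded in $\R^{d+1}$.
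\end{lemm}

\begin{proof}
The coordinates $u$ are bounded functions on $\mathcal N$ by proposition \ref{disc}. The field $\cC$ is generated by $C$ and the $t_i$, and $\cC^\flat$ is generated by $C^\flat$ and the coordinates of $V$ in the universal cover of the $p$-divisible group. Modulo a fixed element of $\mathfrak m_C$, the $p$-power roots of these coordinates are power series in the coordinates of torsion points. This proves the first assertion.

Let $f$ be a function of finite level on $\mathcal N$, bounded by $1$. Its norm to the polyannulus is bounded by $1$, and has a positive multiple of $e(f(x))$ as exponent at $r$. So the form $e(f(x))$ is nonnegative on a fixed neighborhood of $r$. Its coefficients are then at most a constant times its value at $r$. This value is $O(w)$ if $f(x)$ is nonzero in $K_w$.
\end{proof}

Let $\Gamma^\natural$ be the group of sequences in $\Gamma$ whose component in $J'$ is constant. It acts on $K_w$, fixes $k^*$, and acts on $\cC_w$ through the limit in $\Gamma$.

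\begin{lemm}\label{compact}
Let $\F\subset\K$ be a complete algebraically closed subfield containing $W(k^*)$ and $\cC_w$. Suppose that the elements of $\F^\flat$ have precompact orbits under $\Gamma^\natural$. Then $e(f)/w$ is constant for every $f\in\F^\times$, and the residue field of $\F$ is $k^*$.
\end{lemm}

\begin{proof}
We may take $f$ in $\F^\flat$. The condition $v(\gamma f/f-1)\geq w$ defines a sequence of open subgroups $H\subset\Gamma$, and a subgroup of finite index of $\Gamma^\natural$. Let $\Gamma_0$ be the kernel of $\Gamma\to J'$. Every sequence in $\Gamma_0$ belongs to $\Gamma^\natural$, so the index of $H\cap\Gamma_0$ in $\Gamma_0$ is bounded. The image of $\Gamma$ in $J'$ is a compact $p$-adic Lie group, whose subgroups of finite index are open and topologically finitely generated. So the image of $H$ also has bounded index.

Thus $H$ has bounded index, and $e(f)/w$ lies in a fixed lattice by proposition \ref{sen}. It is bounded by lemma \ref{harnack}, hence constant.

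If $f\in\F$ is a unit of $O_w$, this constant form vanishes at $r$, so it is zero. Then $f$ is a sequence of units of $O_\cC$. After subtracting the Teichm\"uller lifts of their residues, we get an element of $\F$ which is no longer such a sequence. It is therefore not a unit of $O_w$.
\end{proof}

\subsection{A Noetherian ring}

Let $\mathrm{Ig}$ be the perfect Igusa variety of $\X$, which is a profinite \'etale cover of the perfection of the central leaf, with group $\Aut(\X)$ (\cite{CS}). The restriction of $\Theta_h\circ z$ to $\Def(\X)$ is the Serre--Tate isomorphism attached to a point $a\in\mathrm{Ig}(k)$. The sequence $a$ lies above an affine open set $U\subset\cA$ in which the leaf is closed and $\omega$ is trivial. We restrict $\mathrm{Ig}$ to $U$, and view $F$ as a function on $U$.

The sequence $a$ gives a map $\cO(\mathrm{Ig})\to k^*$, with kernel $\mathfrak q$. The space $\mathrm{Ig}/J'$ is Noetherian, so the terms of the sequence lie in the closed image of $V(\mathfrak q)$. Multiplying them by elements of $J'$ does not change the valuations of $F$ that we study. We may thus assume that they lie in $V(\mathfrak q)$. The kernel is still $\mathfrak q$, by incomparability for integral extensions.

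Put $A=\cO(\mathrm{Ig})/\mathfrak q\subset k^*$, and
$$R=\bigcup A'[[u]],$$
where $A'$ runs over the finitely generated $A$-subalgebras of $k^*$. Weierstrass division holds in $R$, since it only requires inverting one coefficient. By R\"uckert's argument, $R$ is a regular Noetherian local ring of dimension $d$. As $A$ is perfect, $u$ is a $p$-basis of $R$. The group $J'$ acts on $R$, and the Serre--Tate theorem gives a map $\mathrm{Spec}\,R\to U$. Let $G_R$ be the universal deformation of $\X$ over $R$.

The ring $R$ is formally \'etale over $k^*[u]$, and the Kodaira--Spencer map of $G_R$ is an isomorphism. Deformation theory (\cite{Il}) thus gives the following \emph{versality}. Along a nilpotent thickening of $k^*$-algebras, the lifts of a homomorphism out of $R$ correspond bijectively to the lifts of the polarized $p$-divisible group.

Each $A'$ becomes finitely presented over $A$ after a localization. So the points $a:A\to k$ extend to $A'$, in a way which represents the inclusion $A'\subset k^*$. We can therefore specialize the coefficients of $f\in R$, and evaluate at $y$. We obtain homomorphisms
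$$\mathrm{ev}:R\to O_w/p,$$
which are $\Gamma^\natural$-equivariant. Let $\fp_w$ be the kernel of $R\to\kappa_w$.

\subsection{The contribution of one scale}

\begin{prop}\label{step}
Let $f$ be an element of $R$ if $w\neq1$, and $f=F$ if $w=1$. Suppose that the value of $f$ in $K_w$ is nonzero. Then its exponent is $wa_0+e(c)$, where $a_0\in\Q^{d+1}$ is constant and $c\in\kappa_w^\times$ is algebraic over $R/\fp_w$.
\end{prop}

\begin{proof}
We will expand $f$ around a well chosen point of $V(\fp_w)$. Write $\fp=\fp_w$ and $O=O_w$. By lemma \ref{harnack} and invariance, all the constructions below can be made over $\K$.

\emph{Choice of the point.} The group $G_0$ lies in a residue disc of a Rapoport--Zink space (\cite{SW1} theorem 5.1.4). So there are a pseudo-uniformizer $\varpi\in\cC_w$ dividing $p$, a polarized group $\X'$ over $k$, and an isomorphism $\alpha$ between $G_0$ and $\X'$ modulo $\varpi$. Let $u'$ be coordinates on $\Def(\X')$. By versality, $\mathrm{ev}\bmod\varpi$ has a unique lift
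$$\Psi:R\to O^\flat[[u']]$$
which pulls back $G_R$ to the universal deformation of $\X'$.

Modulo the maximal ideal of $O^\flat$, the map $\Psi$ is the Taylor expansion at a geometric point above $\fp$. Let $s$ be the height of $\fp$. Since $k^*$ is perfect, $s$ generators of $\fp R_\fp$ have independent differentials at this point. Moreover $\Psi$ sends $R\setminus\fp$ to units. So the zero locus $\mathcal V$ of $\Psi(\fp)$ is smooth of codimension $s$. After permuting the coordinates, it meets the subspace $u'_{s+1}=\dots=u'_d=0$ transversally, at a unique point $\ell$ of the open polydisc. Let $\varpi'$ be a pseudo-uniformizer of $\cC_w$ dividing $\varpi$ and the coordinates of $\ell$.

\emph{The orbit of $\ell$ is precompact.} An element $\gamma\in\Gamma^\natural$ gives an isomorphism $\gamma^*G\simeq G$. By invariance, it comes from an isomorphism $\gamma^*G_0\simeq G_0$. Through $\alpha$, it gives an automorphism $g_\gamma$ of $\X'\otimes O/\varpi$. Such automorphisms act on $\Def(\X')(O^\flat)$. As $\gamma$ preserves $\fp$, the uniqueness of $\Psi$ gives $\gamma(\mathcal V)=g_\gamma^{-1}\mathcal V$.

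For each $l$, the $g_\gamma$ have only finitely many restrictions to $\X'[p^l]$. Indeed, take a sequence of such isomorphisms. As $\Gamma$ is compact, its limit is an isomorphism $\gamma_\infty^*G_0\simeq G_0$ over an ultrapower of $O_{\cC_w}$. By invariance, it is defined over $O_{\cC_w}$. So the sequence is constant on the $p^l$-torsion modulo $\varpi$, along the ultrafilter.

Suppose that $g_\gamma$ and $g_{\gamma'}$ agree on $\X'[p^l]$. By Drinfeld's rigidity lemma (\cite{Ka} section 1.1), $g_{\gamma'}^{-1}g_\gamma$ lifts to the deformation $\gamma(\ell)$ modulo $\varpi'^{\,l'}$, where $l'\to\infty$ with $l$. Then $\gamma(\ell)$ lies on $\gamma'(\mathcal V)$ modulo $\varpi'^{\,l'}$. By transversality, $\gamma(\ell)\equiv\gamma'(\ell)$ modulo $\varpi'^{\,l'}$. This proves the claim.

The elements of $K_w^\flat$ with precompact orbit form a complete algebraically closed field. So lemma \ref{compact} applies to the field $\F$ whose tilt is generated by $\cC_w^\flat$, $k^*$ and $\ell$.

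\emph{Expansion of $f$.} The evaluation $\Psi_\ell:R\to O^\flat$ of $\Psi$ at $\ell$ kills $\fp$, and sends its complement to units. It extends to an embedding into $O^\flat$ of an algebraic closure $\widetilde\kappa$ of $\mathrm{Frac}(R/\fp)$. Over $\widetilde\kappa$, the group $G_R$ is isomorphic to $\X'$. So the deformation $\ell$ is isomorphic to $\X'\otimes O^\flat$, and this isomorphism is defined over $O_{\F^\flat}$ by invariance.

Since $\Psi_\ell\equiv\mathrm{ev}$ modulo $\varpi'$, we get a new trivialization of $G$ modulo $\varpi'$, which is defined over $\F$. It makes $G$ a point $u'_0$ of $\Def(\X')$ with coordinates in $\F$. By versality if $w\neq1$, and by the Serre--Tate theorem if $w=1$, the value of $f$ is obtained by evaluating at $u'_0$ its Taylor expansion at our $\widetilde\kappa$-point. The coefficients of this expansion lie in $\widetilde\kappa$, respectively in $W(\widetilde\kappa)\otimes O_C$.

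Thus the value of $f$ is a limit of finite sums $\sum[c_i]b_i$, with $b_i\in\F$ and with $c_i\in\widetilde\kappa$ linearly independent over $k^*$. Take such a sum close to it, and let $b_1$ have the largest absolute value. The residues of the $b_i/b_1$ lie in $k^*$. So the residue $c$ of $\sum[c_i]b_i/b_1$ is a nonzero element of $\widetilde\kappa$. The exponent of $f$ is $e(b_1)+e(c)$, and $e(b_1)/w$ is constant.
\end{proof}

\begin{proof}[Proof of theorem \ref{sparse}]
We show that the nonzero elements of $R/\fp_w$ have sparse exponents, by induction on the dimension of this ring. Let $f\in R\setminus\fp_w$. If its values have valuation $0$, there is nothing to prove. Otherwise, let $w'$ be a scale comparable to these valuations. Then $w'/w\to0$, the ideal $\fp_{w'}$ contains $\fp_w$ and $f$, and the value of $f$ in $K_{w'}$ is nonzero. We conclude by proposition \ref{step} at the scale $w'$ and by the induction hypothesis.

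By proposition \ref{bound}, the value of $F$ in $K_1$ is nonzero. Proposition \ref{step} at the scale $1$ now shows that its exponents are sparse.
\end{proof}

\subsection{Proof of the main theorem}

Take any neighborhood of $x_0$, and choose $\Omega_0$ as in proposition \ref{disc} such that $\D_{\Omega_0}$ is contained in it. The functions
$$\frac1{b_n}\trop(\Theta_h^*N_nF)-\kappa S_n$$
are tropical on $\Omega_0$, because the $S_n$ are affine there. By (\ref{norm}) and proposition \ref{mono}, their values at a generic $r$ are averages of $[\Sp_{2g}(\Z_p):K']$ numbers $v(F(\Theta_hy))$. Their exponents at $r$ thus form a sparse set, by theorem \ref{sparse}.

Lemma \ref{baire} gives a nonempty open set $\Omega_1\subset\Omega_0$ on which all these functions are affine. So none of the $\Theta_h^*N_nF$ vanishes on $\D_{\Omega_1}$. The nonempty open set $\D_{\Omega_1}(C)$ therefore contains no Hecke translate of a point of $Z$. Since $x_0\in\cA^\lambda$ and its neighborhood were arbitrary, the theorem is proved. \qed

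\end{document}
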